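\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\Sol}{\mathcal S}
\DeclareMathOperator{\divg}{div}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\title[The Regularity problem with drift]{The $L^p$ regularity problem for elliptic operators with singular drift terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $L=-\divg(A\nabla)+B\cdot\nabla$ in the upper half-space, where $\nabla A$ and $B$ satisfy a Carleson condition of arbitrary size. The drift $B$ is either divergence free or bounded by a small multiple of the reciprocal distance to the boundary. Hofmann and Lewis, and Kenig and Pipher, solved the Dirichlet problem for such operators. We prove that the $L^p$ Regularity problem is solvable if and only if a reverse H\"older inequality and a cancellation condition on the drift hold. This criterion is valid for all $p\ge2$. For $1<p<2$ it needs one more hypothesis, which cannot be dropped, and which is necessary up to the difference between $L^2$ and weak $L^2$. For divergence free drifts of any size, the problem is solvable for some $p>1$ exactly when the vertical primitive of the tangential part of $B$ is bounded in the mean.
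\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Regularity problem for the equation
\begin{equation}\label{pde}
Lu:=-\divg(A\nabla u)+B\cdot\nabla u=0\quad\text{in }\Omega=\{(x,t):x\in\R^n,\ t>0\}.
\end{equation}
The coefficients are real. The matrix $A$ is locally Lipschitz, not necessarily symmetric, and satisfies $A\zeta\cdot\zeta\ge\lambda|\zeta|^2$ and $|A|\le\lambda^{-1}$. For a dyadic cube $Q\subset\R^n$ of side $\ell(Q)$ let $W_Q=Q\times(\ell(Q)/2,\ell(Q)]$. We assume the Carleson condition
\begin{equation}\label{carl}
\mu^2:=\sup_R\frac1{|R|}\sum_{Q\subset R}|Q|\sup_{W_Q}\big(t|\nabla A|+t|B|\big)^2<\infty,
\end{equation}
with no restriction on the size of $\mu$. To have energy solutions we also assume that
\begin{equation}\label{coer}
\text{either}\quad \divg B=0\quad\text{or}\quad t|B|\le\varepsilon_0,
\end{equation}
where $\varepsilon_0=\varepsilon_0(n,\lambda)>0$ is small. These hypotheses are in force throughout.

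Drifts of this type appear when a rough moving boundary is flattened, and when an operator in nondivergence form is rewritten in divergence form. By Hofmann and Lewis \cite{HL} and Kenig and Pipher \cite{KP2}, the Dirichlet problem for \eqref{pde} is solvable in $L^p$ for large $p$. See \cite{DPP} for small Carleson norms and \cite{Dr} for rough domains.

The Regularity problem \cite{KP1} asks for a nontangential bound on $\nabla u$ when the data have a gradient in $L^p$. For $B=0$ it was solved in \cite{DPR} when $\mu$ is small, and in \cite{DHP} and \cite{MPT} for arbitrary $\mu$. The paper \cite{PPU} treats $t$-independent matrices with antisymmetric part in BMO, which amounts to a different class of divergence free drifts. To our knowledge there has been no theory for the drifts allowed by \eqref{carl}. Such terms are also the obstacle to extending the parabolic result of \cite{DLP} to moving domains by a change of variables.

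The difficulty can be seen in one variable. Let $e$ be the vertical unit vector and write
\[
A=\begin{pmatrix}A_\parallel&b\\ c&a\end{pmatrix},\qquad B=(B_\parallel,B_\perp),\qquad \beta=\frac{B_\perp}a,\qquad \gamma=B_\parallel-\beta c .
\]
If the coefficients depend only on $t$ and $u=\zeta\cdot x+\phi(t)$ is a solution, then $y=e\cdot A\nabla u$ solves
\begin{equation}\label{ode}
y'=\beta y+\gamma\cdot\zeta .
\end{equation}
Condition \eqref{carl} makes $t\beta$ and $t\gamma$ square integrable for $dt/t$, and this does not keep $y$ bounded as $t\to0$. We show that in general the Regularity problem is governed by a dyadic version of \eqref{ode}.

\subsection{Main results and methodology}

Let $G$ be the positive solution of \eqref{pde} that vanishes on $\partial\Omega$ (Proposition \ref{basic}). With $x_Q$ the center of $Q$ and $X_Q=(x_Q,\ell(Q))$, put
\[
w=\frac{aG}t,\qquad w_Q=w(X_Q),\qquad \langle F\rangle_Q=\frac1{|Q|}\iint_{W_Q}F\,dx\,dt,
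\]
and $\beta_Q=\langle\beta\rangle_Q$, $\gamma_Q=\langle\gamma\rangle_Q$. For a dyadic cube $R$ define two functions supported in $R$:
\[
\xi_R(x)=\sup_{x\in Q\subset R}\frac{w_Q}{w_R},\qquad
\eta_R(x)=\sup_{x\in Q\subset R}\Big|\sum_{Q\subsetneq P\subset R}\frac{w_Q}{w_P}\gamma_P\Big| .
\]
We consider the following conditions, with $K$ independent of $R$.
\begin{itemize}
\item[$(G)_p$] $\fint_R\xi_R^p\le K$.
\item[$(C)$] $\fint_R\eta_R\le K$.
\item[$(H)$] There is $E_R\subset R$ with $|E_R|\ge\frac78|R|$ such that $\int_{E_R}\xi_Q^2\le K|Q|$ for all $Q\subset R$.
\end{itemize}
The \emph{weak form} of $(H)$ requires only that $|\{x\in E_R:\xi_Q>\tau\}|\le K\tau^{-2}|Q|$ for $\tau>0$. We write $(R)_p$ for solvability of the Regularity problem in $L^p$ (Definition \ref{defR}).

\begin{theorem}\label{main}
Let $1<p<\infty$.
\begin{enumerate}
\item[(i)] $(R)_p$ implies $(G)_p$ and the weak form of $(H)$.
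\item[(ii)] If $(H)$ holds, then
\begin{equation}\label{iff}
(R)_p\iff (G)_p\text{ and }(C),
\end{equation}
and $(R)_p$ implies $(R)_q$ for $1<q<p_1$, for some $p_1>p$.
\item[(iii)] The equivalence \eqref{iff} holds with no further hypothesis when $p\ge2$. It holds for every $p>1$ when
\begin{equation}\label{oneside}
\sup_R\fint_R\ \sup_{x\in Q\subset R}\ \sum_{Q\subsetneq P\subset R}\beta_P\,dx<\infty,
\end{equation}
and in particular when $B_\perp\le0$ or $\divg B=0$.
\end{enumerate}
\end{theorem}

One case is left undecided: $p<2$, with the weak form of $(H)$ true and $(H)$ false.

In two situations $G$ can be removed from the criterion.

\begin{theorem}\label{sol}
Let $\divg B=0$. There is $p_0\in(1,\infty]$ such that $(G)_p$ holds exactly for $p<p_0$. For $1<p<\infty$, $(R)_p$ holds if and only if $p<p_0$ and
\begin{equation}\label{prim}
\sup_R\fint_R\ \sup_{x\in Q\subset R}\Big|\sum_{Q\subsetneq P\subset R}\langle B_\parallel\rangle_P\Big|\,dx<\infty .
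\end{equation}
\end{theorem}

For $B=0$ this is the half-space theorem of \cite{DHP,MPT}, which we do not use.

Let $\hat Q$ be the parent of $Q$. Define a positive sequence $\omega$ by $\omega_Q=\exp(-\beta_{\hat Q})\,\omega_{\hat Q}$; only its ratios matter. Let $(M)_p$ be the statement that $(G)_p$ and $(C)$ hold with $\omega$ in place of $w$. It involves nothing but the coefficients.

\begin{theorem}\label{small}
Let $1<q<p<\infty$, and assume that $q\ge2$ or that \eqref{oneside} holds. If $\mu\le c(n,\lambda)(1/q-1/p)$, then $(M)_p\Rightarrow(R)_q$ and $(R)_p\Rightarrow(M)_q$.
\end{theorem}

Neither $(C)$ nor $(H)$ can be omitted, however small the drift.

\begin{theorem}\label{ex}
Let $A=I$ and $1<p<2$. There are drifts of each of the following types, with $\mu$ arbitrarily small, for which $(R)_q$ fails for every $q>1$:
\begin{enumerate}
\item[(a)] $\divg B=0$ and $G=t$;
\item[(b)] $B_\parallel=0$, so that $(C)$ holds, and $(G)_p$ holds.
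\end{enumerate}
\end{theorem}

Domains above Lipschitz graphs reduce to $\Omega$ by the Dahlberg--Kenig--Stein change of variables. It preserves \eqref{carl} and \eqref{coer}, with $\varepsilon_0$ then depending on the Lipschitz constant.

To prove Theorem \ref{main} we subtract a smooth extension of the data from $u$ and divide by $G$. The gradient of the quotient has a square function bound in terms of the data alone. Nothing has to be absorbed, which is why $\mu$ may be large. The equation then becomes a recursion on dyadic cubes, which we estimate by stopping times.

Several ingredients have a history. For $B=0$, a Carleson estimate for the deviation of $G$ from a multiple of $t$ is due to David, Li and Mayboroda \cite{DLM}, and we use an iteration like theirs. Approximation by multiples of a positive solution appears in \cite{DS}. Maz'ya and McOwen \cite{MM} reduced differentiability at one point, under a square Dini condition, to stability of an ordinary differential equation. Reverse H\"older weights were linked to dyadic products and paraproducts in \cite{FKP,Pe}. The proof of (i) uses Nikishin's exhaustion argument \cite{Ni}.

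\section{Formulation of the Regularity problem}

Implicit constants depend on $n$, $\lambda$, the exponents, the constants in the conditions being assumed, and an upper bound for $\mu$. The letters $P,Q,R,S$ denote dyadic cubes. For any cube $I$ we put $T(I)=I\times(0,\ell(I))$.

\subsection{Tent spaces}

For a sequence $d=(d_Q)$ set
\begin{gather*}
\A_rd(x)=\|(d_Q)_{Q\ni x}\|_{\ell^r},\qquad \|d\|_{q,r}=\|\A_rd\|_{L^q(\R^n)},\\
\|d\|_{C_r}^r=\sup_R\frac1{|R|}\sum_{Q\subset R}|d_Q|^r|Q| .
\end{gather*}
A function $F$ on $\Omega$ is measured through the sequence $[F]_Q=\|F\|_{L^\infty(W_Q)}$. We write $\E_Qd$ for the mean of $d$ over the children of $Q$. We call $m$ a \emph{martingale difference} if $\E_Qm=0$ for all $Q$. With $\alpha>0$ as in Proposition \ref{basic} below, let
\begin{gather*}
\delta_Q(d)=\sum_{W_P\cap T(3Q)\ne\emptyset}\Big(\frac{\ell(P)}{\ell(Q)}\Big)^\alpha\frac{|P|}{|Q|}|d_P|,\\
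\partial_Q(d)=\sum_{P\subset Q,\ \overline P\cap\partial Q\neq\emptyset}\frac{|P|}{|Q|}|d_P| .
\end{gather*}

\begin{lemma}\label{tent}
Let $1<q<\infty$.
\begin{enumerate}
\item[(a)] $\|kd\|_{q,r}\lesssim\|k\|_{C_r}\|d\|_{q,\infty}$ for $r=1,2$, and $\|kd\|_{q,1}\lesssim\|k\|_{C_2}\|d\|_{q,2}$.
\item[(b)] The maps $\delta$ and $\partial$ are bounded for the norms $\|\cdot\|_{q,2}$ and $\|\cdot\|_{C_2}$.
\item[(c)] If $s>q$, $\phi_Q$ is supported in $Q$ and $\fint_Q|\phi_Q|^s\le1$, then $\|\sum|d_Q\phi_Q|\|_q\lesssim\|d\|_{q,1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first inequality in (a) is the dyadic Carleson embedding (see \cite{CV}), and the second is its dual.

For (b) let $d_j=\sum_{\ell(P)=2^{-j}}|d_P|1_P$ and $1<s<\min(q,2)$. Put $M_sf=(M|f|^s)^{1/s}$, with $M$ the Hardy--Littlewood maximal operator. If $\ell(Q)=2^{-j}$, H\"older's inequality bounds both sums by $C\sum_{i\ge-3}2^{-\kappa i}\inf_QM_sd_{j+i}$, where $\kappa=\min(\alpha,1/s')$. Now apply the Fefferman--Stein inequality. For the norm $C_2$, localize the case $q=2$.

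For (c) use $\int|\phi_Qg|\le|Q|\inf_QM_{s'}g$ and the boundedness of $M_{s'}$ on $L^{q'}$.
\end{proof}

All these norms change by at most a constant factor when $d_Q$ is moved to the parent or to the children of $Q$. We use this without comment.

\subsection{Energy solutions}

By Hardy's inequality and \eqref{coer}, the form $\iint A\nabla u\cdot\nabla v+(B\cdot\nabla u)v$ is bounded on $\dot W^{1,2}\times\dot W^{1,2}_0$ and coercive on $\dot W^{1,2}_0$. Hence $L$ and its adjoint $L^*$ obey the comparison principle. Each $f\in C_c^\infty(\R^n)$ has a unique \emph{energy solution} $u\in\dot W^{1,2}(\Omega)$ with trace $f$, and $|u|\le\|f\|_\infty$. Harnack's inequality holds on Whitney boxes. We need the following known boundary estimates.

\begin{proposition}\label{basic}
There is $\alpha\in(0,1)$ with the following properties. Let $\ell=\ell(Q)$, and let $v\in W^{1,2}(T(3Q))$ solve $Lv=0$ and vanish on $3Q\times\{0\}$.
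\begin{enumerate}
\item[(a)] $|v|\lesssim(t/\ell)^\alpha\fint_{T(3Q)}|v|$ in $T(2Q)$.
\item[(b)] If $z\in W^{1,2}_0(T(3Q))$ and $|L^*z|\le1$, then $|z|\lesssim\ell^{2-\alpha}t^\alpha$.
\item[(c)] There is a positive solution $G$ in $\Omega$ that has finite energy on bounded sets and vanishes on $\partial\Omega$. It is unique up to a constant factor, and $G\lesssim G(X_Q)$ in $T(3Q)$. For $X,X'\in T(2Q)$,
\[
\Big|\frac vG(X)-\frac vG(X')\Big|\lesssim\Big(\frac{|X-X'|}\ell\Big)^\alpha\frac1{G(X_Q)}\fint_{T(3Q)}|v| .
\]
If $v>0$, then $v/G\approx v(X_Q)/G(X_Q)$ in $T(2Q)$.
\end{enumerate}
\end{proposition}

See \cite{HL} for the case $t|B|\le\varepsilon_0$, and compare \cite{LP} for $\divg B=0$. We recall why these facts hold under \eqref{coer}. Hardy's inequality gives the boundary Caccioppoli inequality for $(\pm v-k)_+$, $k\ge0$, so De Giorgi's method gives (a). It also gives (b) if $\divg B=0$. If $t|B|\le\varepsilon_0$, then (b) follows from Campanato's iteration on boundary boxes, by comparison with the equation without drift. Finally, $t^2L$ is a weakly coercive operator with bounded coefficients on hyperbolic space. Thus (c) is Ancona's boundary Harnack principle \cite{An}, together with its standard consequences \cite{CFMS}.

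Since $t\nabla A$ and $tB$ are bounded, interior $W^{2,s}$ estimates show that $Lv=F$ in $T(3Q)$ implies
\begin{equation}\label{int}
[\nabla v]_Q+[v/t]_Q\lesssim\frac1{\ell(Q)}\fint_{T(3Q)}|v|+\delta_Q(tF).
\end{equation}
In particular $t|\nabla G|\lesssim G$, and $w\approx w_Q\approx w_{\hat Q}$ on $W_Q$.

\subsection{The problem $(R)_p$}

Let $\N F(x)=\sup_{Q\ni x}[F]_Q$. For gradients of solutions, interior estimates make $\|\N(\nabla u)\|_p$ comparable to the norm of the averaged nontangential maximal function of \cite{KP1}.

\begin{definition}\label{defR}
$(R)_p$ holds if $\|\N(\nabla u)\|_p\le C\|\nabla f\|_p$ for all $f\in C_c^\infty(\R^n)$, where $u$ is the energy solution with trace $f$.
\end{definition}

\section{Solvability of the Regularity problem: reduction to three key bounds}

We state three propositions and deduce Theorem \ref{main} from them. They are proved in Sections \ref{SG}, \ref{SA} and \ref{SN}.

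\subsection{The key bounds}

For positive sequences we write $w\sim\omega$ if
\begin{equation}\label{sim}
\log(w_Q/\omega_Q)=\sigma_Q+h_Q,\qquad \sigma_Q-\sigma_{\hat Q}=m_Q+r_Q,
\end{equation}
where $m$ is a martingale difference and $\|h\|_{C_2}+\|m\|_{C_2}+\|r\|_{C_1}\lesssim\mu$. The John--Nirenberg inequality then gives
\begin{equation}\label{JN}
\fint_R\exp\Big(\frac c\mu\sup_{x\in Q\subset R}\Big|\log\frac{w_Q\,\omega_R}{w_R\,\omega_Q}\Big|\Big)dx\le C .
\end{equation}

\begin{proposition}\label{P1}
We have $w\sim\omega$, with $\omega$ as in Theorem \ref{small}. If $\divg B=0$, then also $w\sim1$.
\end{proposition}

\begin{proposition}\label{P2}
Assume $(G)_{p_1}$ and let $1<q<p_1$. Let $u$ be the energy solution with trace $f\in C_c^\infty$, and put $g_Q=\fint_Q\nabla f$. There are sequences $y$, $r$, $d$ and a martingale difference $m$ such that
\begin{gather}
y_Q=\frac{w_Q}{w_{\hat Q}}\big(y_{\hat Q}-\gamma_{\hat Q}\cdot g_{\hat Q}+m_Q+r_Q\big),\label{rec}\\
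\|m\|_{q,2}+\|r\|_{q,1}+\|d\|_{q,\infty}\lesssim\|\nabla f\|_q,\nonumber
\end{gather}
and, for $(x,t)\in W_Q$,
\begin{equation}\label{comp}
|\nabla u(x,t)|\le C|y_Q|+d_Q,\qquad |y_Q|\le C\frac{|u(x,t)-f(x)|}t+d_Q .
\end{equation}
\end{proposition}

The recursion \eqref{rec} is solved by the operator
\[
\Sol_R\phi(Q)=\sum_{Q\subset P\subsetneq R}\frac{w_Q}{w_{\hat P}}\phi_P,\qquad \Sol_R^*\phi(x)=\sup_{x\in Q\subset R}|\Sol_R\phi(Q)| .
\]
Both are taken to be zero outside $R$. With $\hat\gamma_Q=\gamma_{\hat Q}$ and $\hat g_Q=g_{\hat Q}$ we have $\eta_R=\Sol_R^*\hat\gamma$, and
\begin{equation}\label{duh}
y_Q=\frac{w_Q}{w_R}y_R+\Sol_R(-\hat\gamma\cdot\hat g+m+r)(Q),\qquad Q\subset R.
\end{equation}

\begin{proposition}\label{P3}
Let $w$ be any positive sequence with $w_Q\approx w_{\hat Q}$ that satisfies $(G)_p$, $p>1$. Then $(G)_{p_1}$ holds for some $p_1>p$. If $(H)$ holds and $1<q<p_1$, then
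\[
\|\Sol_R^*(m+r)\|_q\lesssim\|m\|_{q,2}+\|r\|_{q,1}
\]
for every martingale difference $m$ and every $r$. If $(C)$ holds as well, then $\|\Sol_R^*(\hat\gamma\cdot\hat g)\|_q\lesssim\|g\|_{L^q(R)}$ for every vector field $g$, where $g_Q=\fint_Qg$.
\end{proposition}

\subsection{Proof of Theorem \ref{main} modulo the key bounds}

\emph{Step 1: $(R)_p$ implies $(G)_p$.} Let $\ell=\ell(R)$. Choose a smooth $f_R$ supported in $11R\setminus3R$, with $0\le f_R\le\ell$ and $|\nabla f_R|\lesssim1$, and equal to $\ell$ on a cube of side $\ell$. Let $u_R$ be its energy solution. Proposition \ref{basic}(a) for $\ell-u_R$ and Harnack's inequality give $u_R(X_R)\gtrsim\ell$. By Proposition \ref{basic}(c), $u_R/t\gtrsim w/w_R$ in $T(2R)$. Integrating along vertical lines, we get
\begin{equation}\label{low}
\xi_R\lesssim\N(\nabla u_R).
\end{equation}
This proves $(G)_p$.

\emph{Step 2: the weak form of $(H)$.} We may assume $p<2$. Apply $(R)_p$ to a finite sum $f=\sum_{Q\subset R}\pm d_Qf_Q$, with $d_Q\ge0$ and independent random signs. By convexity, the expectation of $\N(\nabla u)$ is at least $d_Q\N(\nabla u_Q)$ for each $Q$. The expectation of $\|\nabla f\|_2^2$ is at most $C\sum d_Q^2|Q|$, and $f$ is supported in $11R$. So \eqref{low} gives
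\begin{equation}\label{nik}
\fint_R\sup_{Q\subset R}(d_Q\xi_Q)^p\lesssim\Big(\frac1{|R|}\sum_{Q\subset R}d_Q^2|Q|\Big)^{p/2}.
\end{equation}
This extends to infinitely many $d_Q$ by monotone convergence.

Take a maximal disjoint family of sets $F_i\subset\{\xi_{Q_i}>\tau_i\}$, $Q_i\subset R$, with $|F_i|>K\tau_i^{-2}|Q_i|$. Put $d_Q^2=\sum_{Q_i=Q}\tau_i^{-2}$. Then $\sup d_Q\xi_Q\ge1$ on $\bigcup F_i$, and $\sum d_Q^2|Q|\le|R|/K$. By \eqref{nik}, $|\bigcup F_i|\le|R|/8$ when $K$ is large. By maximality, $E_R=R\setminus\bigcup F_i$ has the required property. This proves (i).

\emph{Step 3: $(G)_p$, $(H)$ and $(C)$ imply $(R)_q$ for $1<q<p_1$.} Here $p_1>p$ comes from Proposition \ref{P3}. By \eqref{comp}, $|y_R|\le C\|f\|_\infty/\ell(R)+d_R$. Thus \eqref{duh} shows that, for $x\in Q\subset R$,
\[
|y_Q|\le\frac{Cw_Q\|f\|_\infty}{G(X_R)}+d_R\xi_R(x)+\Sol_R^*(-\hat\gamma\cdot\hat g+m+r)(x).
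\]
The last two terms have $L^q$ norm at most $C\|\nabla f\|_q$, uniformly in $R$. Let $R$ increase to one of the $2^n$ orthants. Then $G(X_R)\to\infty$ by Proposition \ref{basic}(a),(c), so the first term tends to zero for each fixed $Q$. Fatou's lemma gives $\|y\|_{q,\infty}\lesssim\|\nabla f\|_q$, and \eqref{comp} gives $(R)_q$.

\emph{Step 4: $(R)_p$ and $(H)$ imply $(C)$.} By Step 1, Propositions \ref{P2} and \ref{P3} apply with $q=p$. Choose $f$ with $\nabla f=e_j$ on $R$ and $\|\nabla f\|_p\lesssim|R|^{1/p}$. From \eqref{comp} and $(R)_p$ we get $\|y\|_{p,\infty}\lesssim|R|^{1/p}$, and so $|y_R|\lesssim1$. By \eqref{duh},
\[
\Sol_R^*(\hat\gamma\cdot e_j)\le\A_\infty y+|y_R|\xi_R+\Sol_R^*(m+r).
\]
Summing in $j$ gives $\|\eta_R\|_p\lesssim|R|^{1/p}$. This proves (ii).

\emph{Step 5: proof of (iii).} Each side of \eqref{iff} implies $(G)_p$, so it is enough to derive $(H)$ from $(G)_p$. For $p\ge2$ take $E_R=R$.

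If \eqref{oneside} holds, then by Proposition \ref{P1} and \eqref{JN} the function $\sup_{x\in Q\subset R}\log(w_R/w_Q)$ has bounded mean on $R$. Together with $(G)_p$ this gives $\Lambda$ and a set $E_R$, $|E_R|\ge\frac78|R|$, such that
\begin{equation}\label{two}
\Lambda^{-1}\le w_Q/w_R\le\Lambda\quad\text{whenever $Q\subset R$ meets $E_R$}.
\end{equation}
Hence $\xi_Q\le\Lambda^2$ on $E_R$, and $(H)$ holds. Condition \eqref{oneside} is obvious when $B_\perp\le0$. When $\divg B=0$ it follows from \eqref{JN}, because $\omega\sim w\sim1$. \qed

\section{Carleson measure bound for $G$}\label{SG}

\subsection{A decay estimate}

Let $v$ have finite energy on bounded sets and vanish on $\partial\Omega$. Suppose that $Lv=F$ with $tF$ bounded, and define
\[
J_Q(v)=\inf_{s\in\R}\frac1{\ell(Q)}\fint_{T(3Q)}|v-sG| .
\]
Applying \eqref{int} to $v-sG$ gives
\begin{equation}\label{DJ}
[G\nabla(v/G)]_Q\lesssim J_Q(v)+\delta_Q(tF).
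\end{equation}

\begin{lemma}\label{decay}
There are $C_1,C_2\ge1$, independent of $N\ge1$, and $C_N,c_N>0$, such that the following holds whenever $Q\subset S$ and $\ell(Q)=2^{-N}\ell(S)$.
\begin{enumerate}
\item[(a)] $J_Q(v)\le C_12^{-N\alpha}\dfrac{w_Q}{w_S}J_S(v)+C_N\delta_S(tF)$.
\item[(b)] If $\delta_S(tLt)\le c_N$, then $w_Q\le C_2w_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell=\ell(S)$, and let $v_2\in W^{1,2}_0(T(3S))$ solve $Lv_2=F$. By duality and Proposition \ref{basic}(b),
\begin{equation}\label{v2}
\fint_{T(3S)}|v_2|\lesssim\ell^{1-n-\alpha}\iint_{T(3S)}t^\alpha|F|\lesssim\ell\,\delta_S(tF).
\end{equation}
Let $s$ attain $J_S(v)$. Proposition \ref{basic}(c) applies to $v_1=v-sG-v_2$. It provides $s'$ such that, on $T(3Q)$,
\[
|v_1-s'G|\lesssim2^{-N\alpha}\frac{G(X_Q)}{G(X_S)}\,\ell\,\big(J_S(v)+\delta_S(tF)\big).
\]
Since $w_Q/w_S\le C^N$, this and \eqref{v2} prove (a).

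For (b) take $v=t$. The solution $v_1=t-v_2$ is positive by the comparison principle. If $c_N$ is small, then \eqref{v2} and \eqref{int} give $|v_2|\le t/2$ at $X_Q$ and at $X_S$. By Proposition \ref{basic}(c), $v_1/G$ has comparable values at these two points, with constants independent of $N$. So does $t/G$.
\end{proof}

Fix $N$ so that $\kappa:=C_12^{-N\alpha}\le1/(2C_2)$. Let $Q^j$ be the ancestor of $Q$ of side $2^{jN}\ell(Q)$. We call $Q$ \emph{steep} if $w_Q>C_2w_{Q^1}$. Since $Lt=B_\perp-\divg(Ae)$, we have $\|\delta(tLt)\|_{C_2}\lesssim\mu$. Lemma \ref{decay}(b) therefore gives
\begin{equation}\label{steep}
\sum_{Q\subset R,\ Q\text{ steep}}|Q|\lesssim|R| .
\end{equation}

Next, every cube satisfies
\[
J_Q(t)\le\tfrac12J_{Q^1}(t)+C\delta_{Q^1}(tLt).
\]
If $Q$ is not steep, this is Lemma \ref{decay}(a). If $Q$ is steep, it follows from (b), since $J_Q(t)\le3$. Iterating, we obtain $J_Q(t)\lesssim\sum_{j\ge1}2^{-j}\delta_{Q^j}(tLt)$. The sequence $Q\mapsto\delta_{Q^j}(tLt)$ has $C_2$ norm at most $Cj^{1/2}\mu$, so $\|J(t)\|_{C_2}\lesssim\mu$.

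Put $\psi=\log(G/t)$ and $\theta=t\nabla\psi=-G\nabla(t/G)$. By \eqref{DJ},
\begin{equation}\label{theta}
\|\theta\|_{C_2}+\|t\nabla\log w\|_{C_2}\lesssim\mu .
\end{equation}

\subsection{Negligible terms}

For locally integrable $F$ we write $F\equiv_C0$ if
\[
F=\divg H+\rho/t,\qquad \|H\|_{C_2}+\|\rho\|_{C_1}\lesssim\mu .
\]
In the setting of Proposition \ref{P2} we write $F\equiv_q0$ if instead $\|H\|_{q,2}+\|\rho\|_{q,1}\lesssim\|\nabla f\|_q$. There are two rules.

First, both classes are stable under multiplication by a bounded $\chi$ with $\|t\nabla\chi\|_{C_2}\lesssim1$, such as an entry of $A$ or $1/a$. This follows from the product rule and Lemma \ref{tent}(a).

Second, for $j\le n$,
\begin{equation}\label{tan}
\partial_j\phi=\partial_t(t\partial_j\phi)-\partial_j(t\partial_t\phi).
\end{equation}
So a tangential derivative of $\phi$ is negligible whenever $t\nabla\phi$ satisfies the bound required of $H$.

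\begin{lemma}\label{flux}
If $F=\divg H+\rho/t$ as above, then $\langle F\rangle_Q=h_Q-\E_Qh+r_Q$, where $|h_Q|\lesssim\partial_Q(H)$ and $|r_Q|\lesssim[\rho]_Q$.
\end{lemma}

\begin{proof}
Put $r_Q=\langle\rho/t\rangle_Q$ and
\[
h_Q=\lim_{j\to\infty}\frac1{|Q|}\iint_{Q\times(2^{-j},\ell(Q))}\divg H .
\]
The flux of $H$ through the top and the sides of this box is at most $C|Q|\partial_Q(H)$, and the series $\partial_Q(H)$ converges. The flux through the bottom is at most the sum of $|P|[H]_P$ over $P\subset Q$ of side $2^{1-j}$, which tends to zero. So the limit exists and has the stated bound. The identity follows from additivity of the integral.
\end{proof}

\subsection{Proof of Proposition \ref{P1}}

Since $\nabla G=\exp(\psi)(e+\theta)$, the equation $LG=0$ reads
\[
\divg(Ae)+Ae\cdot\nabla\psi+\divg(A\theta)+t^{-1}A\theta\cdot\theta=B_\perp+B\cdot\theta .
\]
The first two terms add up to $a\,\partial_t\log w+\divg_xb+b\cdot\nabla_x\psi$. By \eqref{theta} and the two rules,
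\begin{equation}\label{logw}
\partial_t\log w\equiv_C\beta .
\end{equation}
Let $l_Q=\fint_Q\log w(x,\ell(Q))\,dx$. Lemma \ref{flux} gives
\[
l_Q-\E_Ql=\langle\partial_t\log w\rangle_Q=\beta_Q+h_Q-\E_Qh+r_Q .
\]
So $\sigma=l-h-\log\omega$ satisfies $\sigma_Q-\sigma_{\hat Q}=m_Q-r_{\hat Q}$, with $m_Q=(l-h)_Q-\E_{\hat Q}(l-h)$. By \eqref{theta} and Lemma \ref{tent}(b), the sequences $m$, $h$ and $\log w_Q-l_Q$ have $C_2$ norm at most $C\mu$. Hence $w\sim\omega$.

If $\divg B=0$, then $B_\perp=\divg(tB)$. Therefore
\begin{equation}\label{divfree}
\beta\equiv_C0,\qquad \gamma\equiv_CB_\parallel ,
\end{equation}
and the same argument gives $w\sim1$. \qed

\section{Area function estimates and the recursion}\label{SA}

This section proves Proposition \ref{P2}. Let $\tilde f(\cdot,t)=\varphi_t*f$, where $\varphi\in C_c^\infty$ is even and has integral one. Put $V=\nabla_x\tilde f$. By the maximal theorem and Littlewood--Paley theory,
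\begin{equation}\label{LP}
\|V\|_{q,\infty}+\|(\tilde f-f)/t\|_{q,\infty}+\|\partial_t\tilde f\|_{q,2}+\|t\nabla^2\tilde f\|_{q,2}\lesssim\|\nabla f\|_q .
\end{equation}
The function $v=u-\tilde f\in\dot W^{1,2}_0$ is bounded. It solves $Lv=F:=-L\tilde f$, and $\|tF\|_{q,2}\lesssim\|\nabla f\|_q$. Set $U=v/G$ and $D=G\nabla U$.

\subsection{The area function of $D$}

We claim that
\begin{equation}\label{D}
\|D\|_{q,2}\lesssim\|\nabla f\|_q .
\end{equation}
By \eqref{DJ} it suffices to bound $J=J(v)$. Write $\delta=\delta(tF)$. Since $J_{Q^j}/w_{Q^j}\lesssim\|v\|_\infty/G(X_{Q^j})\to0$, iterating Lemma \ref{decay}(a) gives
\[
J_Q\lesssim\sum_{j\ge0}\kappa^j\frac{w_Q}{w_{Q^j}}\delta_{Q^{j+1}} .
\]
If none of $Q^0,\dots,Q^{j-1}$ is steep, the $j$th coefficient is at most $2^{-j}$. Otherwise let $Q^i$ be the largest steep cube among them. The coefficient is then at most $C2^{-j}w_Q/w_{Q^i}$. With $\tilde\delta_Q=\sum_{j\ge0}2^{-j}\delta_{Q^{j+1}}$ we obtain
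\[
J_Q\lesssim\tilde\delta_Q+\sum_{i:\ Q^i\text{ steep}}2^{-i}\frac{w_Q}{w_{Q^i}}\tilde\delta_{Q^i},
\]
and hence
\[
\A_2J\lesssim\A_2\delta+\sum_{P\text{ steep}}\tilde\delta_P\,\xi_P .
\]
By $(G)_{p_1}$, \eqref{steep} and Lemma \ref{tent}(c),(a), the last sum has $L^q$ norm at most $C\|\tilde\delta\|_{q,\infty}\lesssim\|\delta\|_{q,2}$. This proves \eqref{D}.

\subsection{The equation in the vertical direction}

From $\nabla v=U\nabla G+D$ and $LG=0$ we get
\[
F=-t^{-1}D\cdot A(e+\theta)-\divg(AD)+B\cdot D .
\]
By \eqref{D} and \eqref{theta},
\[
F\equiv_q-t^{-1}D\cdot Ae=-w\,\partial_tU-\exp(\psi)\,b\cdot\nabla_xU .
\]
The last term is negligible. Indeed, multiplying \eqref{tan} for $U$ by $\exp(\psi)$ gives
\[
\exp(\psi)\,\partial_jU=\partial_tD_j-\partial_jD_\perp-t^{-1}(\theta_\perp D_j-\theta_jD_\perp).
\]
On the other hand, by \eqref{LP} and \eqref{tan},
\begin{align*}
F&=\divg_x(A_\parallel V)+\partial_t(c\cdot V)+\divg(Ae\,\partial_t\tilde f)-B_\parallel\cdot V-B_\perp\partial_t\tilde f\\
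&\equiv_q\partial_t(c\cdot V)-B_\parallel\cdot V .
\end{align*}

Let $Z=U+c\cdot V/w$. Comparing the two expressions for $F$, we find
\[
w\,\partial_tZ\equiv_qB_\parallel\cdot V-(c\cdot V)\,\partial_t\log w .
\]
Now $\|c\cdot V\|_{q,\infty}+\|t\nabla(c\cdot V)\|_{q,2}\lesssim\|\nabla f\|_q$. By Lemma \ref{tent}(a), multiplication by $c\cdot V$ therefore turns $\equiv_C$ into $\equiv_q$. Using \eqref{logw}, and then \eqref{D} and \eqref{theta}, we conclude that
\begin{equation}\label{Z}
w\,\partial_tZ\equiv_q\gamma\cdot V,\qquad \|w\,t\nabla Z\|_{q,2}\lesssim\|\nabla f\|_q .
\end{equation}

\subsection{Passing to dyadic cubes}

Let $Z_Q=\fint_QZ(x,\ell(Q))\,dx$, so that $Z_Q-\E_QZ=\langle\partial_tZ\rangle_Q$. We have
\[
|w_Q\langle\partial_tZ\rangle_Q-\langle w\,\partial_tZ\rangle_Q|\lesssim[t\nabla\log w]_Q\,[w\,t\nabla Z]_Q .
\]
Integrating $\partial_tV=\nabla_x\partial_t\tilde f$ over $T(Q)$ shows that $|V-g_Q|\lesssim[t\nabla V]_Q+\partial_Q(\partial_t\tilde f)$ on $W_Q$. Hence
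\[
|\langle\gamma\cdot V\rangle_Q-\gamma_Q\cdot g_Q|\lesssim[tB]_Q\big([t\nabla V]_Q+\partial_Q(\partial_t\tilde f)\big).
\]
Lemma \ref{tent} bounds both errors in the norm $\|\cdot\|_{q,1}$. So \eqref{Z} and Lemma \ref{flux} give
\[
w_Q(Z_Q-\E_QZ)=\gamma_Q\cdot g_Q+h_Q-\E_Qh+r'_Q,
\]
where $\|h\|_{q,2}+\|r'\|_{q,1}\lesssim\|\nabla f\|_q$. Define
\begin{align*}
y_Q&=w_QZ_Q-h_Q,\\
m_Q&=w_{\hat Q}(Z_Q-\E_{\hat Q}Z)-(h_Q-\E_{\hat Q}h),\\
r_Q&=(1-w_{\hat Q}/w_Q)h_Q-r'_{\hat Q}.
\end{align*}
The last identity, written for $\hat Q$, is then \eqref{rec}. The bounds for $m$ and $r$ follow from \eqref{Z} and \eqref{theta}.

Finally, $|w_QZ-y_Q|\lesssim[w\,t\nabla Z]_Q+|h_Q|$ on $W_Q$. Moreover $wZ=av/t+c\cdot V$ and $|\nabla v|\le|D|+C|v|/t$. Together with \eqref{LP} and \eqref{D}, these facts give \eqref{comp}. \qed

\section{Maximal function estimates}\label{SN}

This section proves Proposition \ref{P3}. About $\gamma$ we use only that $|\gamma_Q|\lesssim1$.

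A stopping rule assigns to a cube $S$ certain disjoint strict subcubes, its \emph{successors}. Starting from $R$, it generates a family of cubes. Let $\T(S)$ be the set of $Q\subsetneq S$ whose parent lies in no successor of $S$. As $S$ runs over the family, the sets $\T(S)$ partition the strict subcubes of $R$. If the successors of each $S$ cover at most half of $S$, the family is called \emph{sparse}. Its indicator then has $C_1$ norm at most $2$.

\subsection{Self-improvement of $(G)_p$}

We use Gehring's argument. Let $\tau\ge1$. On a maximal $Q\subset R$ with $w_Q>\tau w_R$ we have $\xi_R\le C\tau\xi_Q$. Hence
\[
\int_{\{\xi_R>\tau\}}\xi_R^p\le C\tau^p|\{\xi_R>\tau\}| .
\]
Multiply by $\varepsilon\tau^{\varepsilon-1}$ and integrate over $1<\tau<k$ to get
\[
\int\xi_R^p\min(\xi_R,k)^\varepsilon\le K|R|+C\varepsilon\int\min(\xi_R,k)^{p+\varepsilon}.
\]
For small $\varepsilon$ we absorb the last term and let $k\to\infty$. This gives $(G)_{p_1}$ with $p_1=p+\varepsilon$.

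Fix $1<q<s<p_1$. Since $\Sol_R^*r\lesssim\sum|r_P|\xi_P$, Lemma \ref{tent}(c) proves the bound for $r$.

\subsection{Two lemmas}

\begin{lemma}\label{self}
Suppose that $|\phi_Q|\le K$, and that $|\{\Sol_S^*\phi>K\}|\le|S|/2$ for all $S\subset R$. Then $\|\Sol_R^*\phi\|_s\lesssim K|R|^{1/s}$.
\end{lemma}

\begin{proof}
Let the successors of $S$ be the maximal $Q$ with $|\Sol_S\phi(Q)|>K$. The family $\mathcal F$ so generated is sparse, and $|\Sol_S\phi|\lesssim K$ on $\T(S)$. Apply the identity
\[
\Sol_R\phi(Q)=\frac{w_Q}{w_S}\Sol_R\phi(S)+\Sol_S\phi(Q),\qquad Q\subset S\subset R,
\]
along the stopping cubes containing $Q$. This gives $\Sol_R^*\phi\lesssim K\sum_{S\in\mathcal F}\xi_S$. Lemma \ref{tent}(c),(a) finishes the proof.
\end{proof}

\begin{lemma}\label{L2}
If $(G)_2$ holds for the subcubes of $R$, then $\|\Sol_R^*m\|_2^2\lesssim\sum_{Q\subsetneq R}m_Q^2|Q|$ for every martingale difference $m$.
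\end{lemma}

\begin{proof}
By self-improvement, $(G)_{2+\varepsilon}$ holds for these cubes. Let the successors $S'$ of $S$ be the maximal cubes with $w_{S'}/w_S\notin[\Lambda^{-1},\Lambda]$. If $\Lambda$ is large, then
\begin{equation}\label{contr}
\sum_{S'}\Big(\frac{w_{S'}}{w_S}\Big)^2|S'|\le(\Lambda^{-2}+C\Lambda^{-\varepsilon})|S|\le\tfrac14|S| .
\end{equation}
Let $z=\Sol_Rm$. For $Q\in\T(S)$,
\[
z_Q=\frac{w_Q}{w_S}\Big(z_S+\sum_{Q\subset P\subsetneq S}\frac{w_S}{w_{\hat P}}m_P\Big).
\]
The inner sums form a martingale, and the ratios of $w$ that occur are at most $C\Lambda$. Put $\Sigma_S=\sum_{P\in\T(S)}m_P^2|P|$. Doob's inequality and \eqref{contr} give
\begin{gather*}
\sum_{S'}z_{S'}^2|S'|\le\tfrac12z_S^2|S|+C_\Lambda\Sigma_S,\\
\int_S\sup_{x\in Q\in\T(S)}z_Q^2\,dx\le C_\Lambda\big(z_S^2|S|+\Sigma_S\big).
\end{gather*}
Since $z_R=0$, the first inequality yields $\sum_Sz_S^2|S|\lesssim\sum_S\Sigma_S$. Summing the second over $S$ proves the lemma.
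\end{proof}

\subsection{The martingale term}

Assume $(H)$, and first let $\|m\|_{C_2}\le1$. Fix $S$. The maximal cubes $S_i\subset S$ with $|S_i\setminus E_S|>|S_i|/2$ cover at most a quarter of $S$. Let $w'_Q=w_{S_i}$ if $Q\subset S_i$, and $w'_Q=w_Q$ otherwise. Let $\xi'$ be the corresponding maximal functions.

Suppose that $Q\subset S$ lies in no $S_i$. The set $\{\xi'_Q>C\tau\}$ is covered by disjoint cubes $P\subset Q$ that lie in no $S_i$ and have $w_P>\tau w_Q$. At least half of each such $P$ lies in $E_S$. Hence
\[
|\{\xi'_Q>C\tau\}|\le2|\{x\in E_S:\xi_Q>\tau\}| .
\]
So $w'$ satisfies $(G)_2$ on all subcubes of $S$. Off $\bigcup S_i$, the function $\Sol_S^*m$ is the same for $w$ and for $w'$. By Lemma \ref{L2} and Chebyshev's inequality, $|\{\Sol_S^*m>K\}|\le|S|/2$ for large $K$. Lemma \ref{self} now gives
\begin{equation}\label{bmo}
\|\Sol_P^*m\|_s\lesssim\|m\|_{C_2}|P|^{1/s}\quad\text{for every }P .
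\end{equation}

Next let $m$ be a general martingale difference on the strict subcubes of $R$. We may assume it has finitely many nonzero terms. By Burkholder's inequality, $g=\sum m_Q1_Q$ satisfies $\|g\|_q\lesssim\|m\|_{q,2}$.

Put $\lambda_P=\fint_P|g|$, and let the successors of $P$ be the maximal cubes $P'$ with $\lambda_{P'}>2\lambda_P$. The resulting family $\mathcal P$ of principal cubes is sparse. By Lemma \ref{tent}(a) and the maximal theorem, $\|\sum_{P\in\mathcal P}\lambda_P1_P\|_q\lesssim\|g\|_{L^q(R)}$. For any $\phi$ we have $\Sol_R\phi=\sum_{P\in\mathcal P}\Sol_P(\phi1_{\T(P)})$. By Lemma \ref{tent}(c), the bound $\|\Sol_R^*\phi\|_q\lesssim\|g\|_{L^q(R)}$ therefore follows once
\begin{equation}\label{loc}
\|\Sol_P^*(\phi1_{\T(P)})\|_s\lesssim\lambda_P|P|^{1/s},\qquad P\in\mathcal P .
\end{equation}
On $\T(P)$ we have $|g_Q|\lesssim\lambda_P$, so $\|m1_{\T(P)}\|_{C_2}\lesssim\lambda_P$ by orthogonality. Thus \eqref{bmo} gives \eqref{loc} for $\phi=m$. This proves the bound for $m$, at every exponent in $(1,p_1)$.

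\subsection{The drift term}

Assume $(C)$ as well. Lemma \ref{self} gives $\|\eta_P\|_s\lesssim|P|^{1/s}$ for all $P$. Form the principal cubes of the given vector field $g$. We must check \eqref{loc} for $\phi=\hat\gamma\cdot\hat g$.

Fix $P\in\mathcal P$ and let $Y=\Sol_P\hat\gamma$. For $Q\subset P$ let $\bar g_Q=g_{P'}$ if $Q$ lies in a successor $P'$ of $P$, and $\bar g_Q=g_Q$ otherwise. This is a martingale bounded by $C\lambda_P$. Define a martingale difference by
\[
m'_Q=(Y_{\hat Q}+\gamma_{\hat Q})\cdot(\bar g_Q-\bar g_{\hat Q}),\qquad Q\subsetneq P .
\]
By Lemma \ref{tent}(a), $\|m'\|_{s,2}\lesssim\lambda_P|P|^{1/s}$. Moreover,
\[
Y_Q\cdot\bar g_Q=\frac{w_Q}{w_{\hat Q}}\big(Y_{\hat Q}\cdot\bar g_{\hat Q}+\gamma_{\hat Q}\cdot\bar g_{\hat Q}+m'_Q\big).
\]
Solving this recursion, we find
\[
\Sol_P(\phi1_{\T(P)})=Y\cdot\bar g-\Sol_Pm'-\sum_{P'}g_{P'}\cdot\Sol_{P'}\hat\gamma .
\]
The first and last terms are dominated by $C\lambda_P(\eta_P+\sum_{P'}\eta_{P'})$, and the cubes $P'$ are disjoint. The middle term is controlled by the martingale bound at the exponent $s$. This proves \eqref{loc}, and with it Proposition \ref{P3}. \qed

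\section{Completing the proofs}

\subsection{Changing the weight}

\begin{lemma}\label{change}
Let $w\sim\omega$ be positive sequences, each comparable on parent and child. Suppose both satisfy $(H)$ and $(G)_q$ for some $q>1$. Then $(C)$ holds for $w$ if and only if it holds for $\omega$.
\end{lemma}

\begin{proof}
Assume $(C)$ for $w$. Then $\|\eta_R\|_q\lesssim|R|^{1/q}$ by Proposition \ref{P3}. With $h,m,r$ as in \eqref{sim}, the sequence $z_Q=\exp(-h_Q)\Sol_R\hat\gamma(Q)$ satisfies
\begin{align*}
z_Q&=\frac{\omega_Q}{\omega_{\hat Q}}\exp(m_Q+r_Q)\big(z_{\hat Q}+\exp(-h_{\hat Q})\gamma_{\hat Q}\big)\\
&=\frac{\omega_Q}{\omega_{\hat Q}}\big(z_{\hat Q}+\gamma_{\hat Q}+m_Qz_{\hat Q}+r'_Q\big).
\end{align*}
Here $|r'_Q|\lesssim(1+|z_{\hat Q}|)(|r_Q|+m_Q^2+h_{\hat Q}^2+|\gamma_{\hat Q}|^2)$ for $Q\subsetneq R$. By Lemma \ref{tent}(a), the martingale difference $m_Qz_{\hat Q}$ has norm $O(|R|^{1/q})$ in $\|\cdot\|_{q,2}$, and so does $r'$ in $\|\cdot\|_{q,1}$. Proposition \ref{P3}, applied to $\omega$, bounds their contribution to $z$. What remains is the sum defining $\eta_R$ for $\omega$, so $(C)$ holds for $\omega$. The converse is symmetric.
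\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
By \eqref{JN} and H\"older's inequality, $(G)_p$ for one of $w$, $\omega$ implies $(G)_q$ for both. Both then satisfy $(H)$, by the argument of Step 5. Lemma \ref{change} and Theorem \ref{main} give the two implications.
\end{proof}

\subsection{Proof of Theorem \ref{sol}}

We first show that $(G)_p$ holds for some $p>1$. Since $\divg B=0$, the operator $L^*$ satisfies the same hypotheses as $L$. Fix $R$ and a pole outside $T(9R)$. Let $\nu$ be the elliptic measure of $L^*$ and $\Gamma$ the Green function of $L$, both with that pole.

The argument of \cite{CFMS} (see also \cite{LP}) gives $\nu(Q)\approx\ell(Q)^{n-1}\Gamma(X_Q)$ for $Q\subset R$. The lower bound comes from the comparison principle. The upper bound comes from the identity $\int\phi\,d\nu=-\iint(A\nabla\Gamma-\Gamma B)\cdot\nabla\phi$, for test functions $\phi$ vanishing near the pole. The integrand is at most $C|\nabla\phi|\Gamma/t$, which is controlled by Proposition \ref{basic}. By Proposition \ref{basic}(c), the martingale $\bar w_Q=\nu(Q)/|Q|$ satisfies $\bar w_Q/\bar w_R\approx w_Q/w_R$.

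Since $w\sim1$, \eqref{JN} gives \eqref{two} for $\bar w$ in every $S\subset R$. Let the successors of $S$ be the maximal cubes with $\bar w_{S'}>\Lambda\bar w_S$. They miss $E_S$. By \eqref{two}, the cubes of any one generation that meet $E_S$ have total mass at least $\nu(S)/(2\Lambda)$. Hence $\sum\nu(S')\le(1-\frac1{2\Lambda})\nu(S)$. Summing over the generations of stopping cubes, we get
\[
\fint_R\xi_R^p\lesssim\sum_{j\ge0}(C\Lambda)^{j(p-1)}\Big(1-\frac1{2\Lambda}\Big)^j .
\]
The series converges for $p$ near $1$. By self-improvement, $(G)_p$ holds exactly on an interval $(1,p_0)$.

By Theorem \ref{main}(iii), $(R)_p$ holds if and only if $p<p_0$ and $(C)$ holds. Step 5 shows that $w$ satisfies $(H)$. So Lemma \ref{change} lets us replace $w$ by $1$ in $(C)$. By \eqref{divfree} and Lemma \ref{flux},
\[
\sum_{Q\subsetneq P\subset R}\big(\gamma_P-\langle B_\parallel\rangle_P\big)=h_R-h_Q+\sum_{Q\subset P\subsetneq R}\big(h_P-\E_{\hat P}h+r_{\hat P}\big),
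\]
where $\|h\|_{C_2}+\|r\|_{C_1}\lesssim\mu$. By Doob's inequality, the maximal function of the right side has bounded mean on $R$. Thus $(C)$ is equivalent to \eqref{prim}. \qed

\subsection{Proof of Theorem \ref{ex}}

For (a), let $B=\varepsilon\,(t\log(1/t))^{-1}e_1$ for $t<1/2$, and $B=0$ otherwise. Then $\divg B=0$, $\mu\lesssim\varepsilon$ and $G=t$. The sums in \eqref{prim} diverge, so $(R)_q$ fails for all $q$ by Theorem \ref{sol}.

For (b), choose a smooth $1$-periodic $\chi:\R\to[0,1]$ such that, in one period, $\{\chi=1\}$ and $\{\chi>0\}$ are intervals with dyadic endpoints. Since $p<2$, we can arrange that their lengths $\pi_0$ and $\pi_1$ satisfy
\[
\exp(-2)<\pi_0<\pi_1<\exp(-p).
\]
Let $0=\tau_1<\tau_2<\cdots$ be integers with large gaps $\Delta_i=\tau_{i+1}-\tau_i$. Let $\varsigma$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put
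\[
\chi_i(x)=\chi(2^{\tau_i}x_1),\qquad \varsigma_i(t)=\varsigma\big((\log_2(1/t)-\tau_i)/\Delta_i\big).
\]
Split the indices into consecutive blocks $I_1,I_2,\dots$, where $I_k$ has $k+1$ elements. If $i$ is one of the first $k$ elements of $I_k$, let $\psi_i=\prod_{j\in I_k,\,j\le i}\chi_j$. If $i$ is the last one, let $\psi_i=-(k+1)$. Define
\[
\psi=\sum_i\varsigma_i(t)\psi_i(x),\qquad G=t\exp\psi,\qquad B=\frac{\Delta G}{\partial_tG}\,e .
\]

For the $i$th term of $\psi$, the quantities $t\nabla$ and $t^2\nabla^2$ are $O_i(1/\Delta_i)$ when $2^{-\tau_{i+1}}\le t\le2^{-\tau_i}$. They are $O_i(2^{\tau_i}t)$ below this range and vanish above it. So their $C_2$ norms are $O_i(\Delta_i^{-1/2})$, with constants that do not depend on the gaps. If the gaps grow fast enough, then $\|t\nabla\psi\|_{C_2}+\|t^2\nabla^2\psi\|_{C_2}$ is as small as we like. So is $\mu$, because
\[
tB_\perp=\frac{2t\partial_t\psi+t^2\Delta\psi+t^2|\nabla\psi|^2}{1+t\partial_t\psi}.
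\]
By construction $LG=0$, $w=\exp\psi$ and $\gamma=0$.

To check $(G)_p$, fix $R$ and consider the indices $j$ with $2^{-\tau_j}<\ell(R)$. The events $\{\chi_j>0\}$ are independent on $R$, and each has probability $\pi_1$. Number the blocks that meet these indices by $l=0,1,\dots$. Let $N_l(x)$ be the length of the initial run of such indices in block $l$ for which $\chi_j(x)>0$. As $t$ decreases, $\psi$ rises by at most $N_l+1$ within block $l$. Each full block lowers $\psi$ by at least $1$, and finishing a block never raises it. Hence $\log\xi_R\le C+\sup_l(N_l-l)$, and
\[
\fint_R\xi_R^p\lesssim\sum_{l\ge0}\exp(-pl)\sum_{j\ge0}(\pi_1\exp p)^j<\infty .
\]

Finally, suppose that the weak form of $(H)$ holds, and let $R=[0,1)^n$. Fix $j\ge1$. For $k\ge j$ let $F_k$ be the subset of $R$ where the first $j$ functions $\chi_i$ of the block $I_k$ all equal $1$. Consider the cubes $Q\subset R$ of side $2^{-\tau_i}$, where $i=\min I_k$. The set $F_k$ occupies the fraction $\pi_0^j$ of each of them, and $\xi_Q>c\exp j$ on $F_k\cap Q$. Summing over these cubes gives $|E_R\cap F_k|\lesssim K\exp(-2j)$. As $k\to\infty$, the left side tends to $\pi_0^j|E_R|$. For large $j$ this contradicts $\pi_0>\exp(-2)$. By Theorem \ref{main}(i), $(R)_q$ fails for every $q>1$. \qed

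\end{document}
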